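\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\let\hat\widehat
\let\tilde\widetilde

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Manifold estimation under Gaussian noise:\\ a short proof and the sharp rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the minimax bounds of Genovese, Perone-Pacifico, Verdinelli and Wasserman for estimating a manifold in Hausdorff distance. Under additive Gaussian noise, their upper bound needs a correction at the boundary of the truncation set. We prove the corrected bound, and away from that boundary we improve it from $(\log n)^{-(1-\delta)/2}$ to the optimal rate $1/\log n$.
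\end{abstract}

\section{Introduction}

Let $G$ be a distribution on a smooth $d$-dimensional submanifold $M$ of $\R^D$, where $1\le d<D$. Given a sample $Y_1,\dots,Y_n$ from a noisy version $Q$ of $G$, how closely can we locate $M$? \citet{GPVW}, henceforth GPVW, posed this question for three models. These are the \emph{noiseless} model $Q=G$, the \emph{clutter} model $Q=(1-\alpha)U+\alpha G$ with $U$ uniform, and the \emph{additive} model $Q=G\star\Phi$ with $\Phi$ standard Gaussian.

Their main result concerns the additive model. Let $L$ be the Hausdorff distance between two sets after both are intersected with a fixed compact set $\cK$. Theorems 8 and 9 of GPVW state that, for each $0<\delta<1/2$ and all large $n$,
\begin{equation}\label{eq:gpvw}
\frac{c}{\log n}\le \inf_{\hat M}\sup_{Q\in\cQ}\E_Q[L(M,\hat M)]\le C\Big(\frac1{\log n}\Big)^{(1-\delta)/2}.
\end{equation}
They left open whether some estimator attains $1/\log n$.

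We give short arguments for both directions. The lower bound (Theorem \ref{thm:lower}) comes from the fact that a widely spread normal variable is almost uniform modulo $2\pi$. The upper bound (Theorem \ref{thm:upper}) comes from one polynomial of degree four, whose sign separates points near $M$ from points far from $M$. Multiplied by a band-limited kernel, this polynomial has an expectation that can be estimated through the noise. The resulting estimator is explicit and has rate $1/\log n$. Its analysis needs no empirical process theory and no condition on the tails of $G$.

One qualification is necessary. \emph{The upper bound in \eqref{eq:gpvw} is false as printed}, because $M\cap\cK$ can jump when $M$ moves slightly (Proposition \ref{prop:false}). We therefore prove it in two corrected forms.
\begin{itemize}
\item On the whole class $\cQ$, with errors measured on any compact subset of the interior of $\cK$, the rate is $1/\log n$ (Theorem \ref{thm:upper}).
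\item With the original loss $L$, the upper bound in \eqref{eq:gpvw} holds under the two boundary conditions that the proof in GPVW uses implicitly (Theorem \ref{thm:boundary}). Neither condition can be dropped.
\end{itemize}
The same geometry gives the bounds of GPVW for the other two models. We include them in Section \ref{sec:clutter}, on which the later sections do not depend.

\subsection{Related work}

The closest work after GPVW is \citet{CGL}. These authors allow unknown noise and general supports, and they restrict the tails of $G$. By thresholding a kernel estimator they obtain $(\log n)^{-s}$ up to powers of $\log\log n$. The exponent $s\in(1/2,1]$ depends on the tails and equals $1$ for compact support. \citet{BKY} treat convex supports, and \citet{FILN} treat manifolds that touch an enclosing ball at each point. For graphs of functions, the rate $1/\log n$ goes back to \citet{FT}. We know of no earlier estimator with this rate on the noncompact class of GPVW. In the noiseless and clutter models, \citet{KZ} showed that the logarithm in the upper bound is necessary. \citet{AL18} gave optimal estimators based on triangulations, and \citet{Divol} used local convex hulls for noiseless data.

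Several of our ingredients are borrowed. The pair of cosine graphs and the use of a nonnegative band-limited kernel come from GPVW. The deconvolution step is that of \citet{SC}. Near uniformity of a Gaussian modulo a lattice is the smoothing principle of \citet{MR}. Our statistic is a localized and penalized Christoffel function of degree one. Christoffel functions of growing degree were used for support estimation, without noise, by \citet{LP} and \citet{VBP}. The estimator in Section \ref{sec:clutter} is a local form of the halfspace depth of \citet{Tukey}.

\subsection{Notation}

We write $B_D(x,r)$ for an open ball, $A\oplus r=\{x:\dist(x,A)<r\}$, $H$ for Hausdorff distance, and $\mu$ for $d$-dimensional Hausdorff measure. The empirical distribution is $\hat Q_n$, and $G(f)=\int f\,dG$. A star denotes the Fourier transform, so that $Q^*(t)=\int e^{it\cdot y}\,dQ(y)$. Positive constants $c,C$ may change from line to line. Neither they nor the meaning of ``large $n$'' depend on the particular pair $(M,G)$.

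Our lower bounds use Le Cam's two-point method \citep[see][]{Yu}.

\begin{lemma}\label{lem:lecam}
If a nonnegative loss $\ell$ satisfies $\ell(M_0,S)+\ell(M_1,S)\ge\gamma$ for every set $S$, then every estimator satisfies
\[
\max_{j=0,1}\E_{Q_j}[\ell(M_j,\hat M)]\ge\frac\gamma2\big(1-n\,\TV(Q_0,Q_1)\big).
\]
\end{lemma}

\begin{proof}
Integrate the hypothesis, with $S=\hat M$, against the measure $Q_0^n\wedge Q_1^n$. Its mass is at least $1-n\,\TV(Q_0,Q_1)$.
\end{proof}

\section{Assumptions}\label{sec:assumptions}

Fix $\kappa>0$, constants $0<b<B<\infty$ and a compact set $\cK\subset\R^D$. Let $\cM(\kappa)$ consist of the smooth $d$-dimensional submanifolds without boundary that are closed in $\R^D$ and have reach at least $\kappa$. By Theorem 4.18 of \citet{Federer}, the condition on the reach is equivalent to
\begin{equation}\label{eq:reach}
\dist(z-y,T_yM)\le\frac{\norm{z-y}^2}{2\kappa}\qquad\text{for all }y,z\in M,
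\end{equation}
where $T_yM$ is the tangent space. The models are those of GPVW. In each, $\cQ$ is the family of distributions $Q$ indexed by the admissible pairs $(M,G)$ with $M\in\cM(\kappa)$.

\begin{enumerate}
\item[(1)] \emph{Noiseless and clutter.} The set $\cK$ has nonempty interior and contains $M$. The density of $G$ relative to the uniform distribution on $M$ lies in $[b,B]$. We observe $Q=(1-\alpha)U+\alpha G$, where $U$ is uniform on $\cK$ and $\alpha\in(0,1]$ is fixed. The noiseless case is $\alpha=1$.
\item[(2)] \emph{Additive.} The manifold meets $\cK$ and may be unbounded. The distribution $G$ has a density $g$ relative to $\mu$ on $M$, and $b\le g\le B$ on $M\cap\cK$. We observe $Y_i=X_i+Z_i$ with independent $X_i\sim G$ and $Z_i\sim N(0,I_D)$.
\end{enumerate}

The loss of GPVW is $L(M,S)=H(M\cap\cK,S\cap\cK)$. For a window $W\subset\cK$ we also use
\[
L_W(M,S)=\max\Big\{\sup_{x\in M\cap W}\dist(x,S),\ \sup_{x\in S\cap W}\dist(x,M)\Big\}\le L(M,S),
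\]
with $\sup\emptyset=0$. Both losses are capped at $\diam\cK$, which matters only when $S$ misses $\cK$.

We need two consequences of \eqref{eq:reach}. The first describes $M$ as seen from one of its own points. It is standard \citep[compare][Section 5]{NSW}, and we prove it for completeness. For a unit vector $\nu$, define the slightly enlarged half ball
\[
A(x,\nu,r)=\{y\in B_D(x,r):\ \nu\cdot(y-x)\ge-r^2/(2\kappa)\}.
\]

\begin{lemma}\label{lem:on}
If $x\in M\in\cM(\kappa)$ and $0<r\le\kappa/8$, then for every unit vector $\nu$,
\[
cr^d\le\mu(M\cap A(x,\nu,r))\le\mu(M\cap B_D(x,r))\le Cr^d.
\]
\end{lemma}

\begin{proof}
Take $x=0$ and put $M_r=M\cap B_D(0,r)$. Let $\Pi$ and $\Pi^\perp$ project onto $T_0M$ and its orthogonal complement. A unit-speed geodesic has normal acceleration, of norm at most $1/\kappa$ by \eqref{eq:reach}. So for $y\in M_r$ and a unit $u\in T_yM$, there is $z\in M$ with $\norm z\le2r$ and $\norm{z-y-ru}\le r^2/(2\kappa)$. Bounding $\Pi^\perp z$ and $\Pi^\perp y$ by \eqref{eq:reach} gives $\norm{\Pi^\perp u}\le3r/\kappa$. Using \eqref{eq:reach} once more, for $y,y'\in M_r$ we get
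\[
\norm{\Pi^\perp(y'-y)}\le(4r/\kappa)\norm{y'-y}\le\tfrac12\norm{y'-y}.
\]
Thus $\Pi$ restricted to $M_r$ is a local diffeomorphism with a $2$-Lipschitz inverse. This proves the upper bound.

The image $\Pi(M_r)$ is open in $T_0M$. It is also relatively closed in the open disc of radius $r/2$, since $M$ is closed and $\norm y\le2\norm{\Pi y}$ on $M_r$. Hence it contains that disc. At least half of the disc satisfies $\nu\cdot u\ge0$. The points of $M_r$ above this half lie in $A(0,\nu,r)$ by \eqref{eq:reach}. As $\Pi$ does not increase $\mu$, the lower bound follows.
\end{proof}

The second consequence describes $M$ as seen from outside.

\begin{lemma}\label{lem:off}
If $M\in\cM(\kappa)$ and $\rho=\dist(x,M)>0$, there is a unit vector $\nu$ such that
\[
|\rho+\nu\cdot(y-x)|\le2\norm{y-x}^2/\kappa\qquad\text{for all }y\in M.
\]
\end{lemma}

\begin{proof}
Let $p\in M$ be nearest to $x$. Then $\nu=(x-p)/\rho$ is normal to $M$ at $p$. The left side equals $|\nu\cdot(y-p)|$, which is at most $\norm{y-p}^2/(2\kappa)$ by \eqref{eq:reach}. Finally, $\norm{y-p}\le\norm{y-x}+\rho\le2\norm{y-x}$.
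\end{proof}

\section{Noiseless case and clutter noise}\label{sec:clutter}

The next two theorems recover Theorems 2--5 of GPVW. The lower bound uses the usual bump construction \citep[compare][]{AL19}, for which the class must leave room to perturb a manifold.

\begin{theorem}
In model (1), suppose that $b\le1\le B$ and that the interior of $\cK$ contains a compact $M_0\in\cM(\kappa')$ with $\kappa'>\kappa$. Then for large $n$,
\[
\inf_{\hat M}\sup_{Q\in\cQ}\E_Q[H(M,\hat M)]\ge c\,(n\alpha)^{-2/d}.
\]
\end{theorem}

\begin{proof}
Fix $x\in M_0$, a unit normal $\nu$ at $x$, and a smooth function $\chi$ supported in $B_D(0,1)$ with $\chi(0)=1$. For small $h$, let
\[
\Psi(y)=y+\eta h^2\chi((y-x)/h)\,\nu,\qquad M_1=\Psi(M_0)\subset\cK.
\]
The first two derivatives of $\Psi-\mathrm{id}$ are $O(\eta)$, uniformly in $h$. By Taylor's formula, $M_1$ satisfies \eqref{eq:reach} with $1/\kappa$ replaced by $1/\kappa'+O(\eta)$. So $M_1\in\cM(\kappa)$ for a small fixed $\eta$.

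By \eqref{eq:reach}, $\dist(\Psi(x),M_0)=\eta h^2$. The manifolds agree outside $B_D(x,h)$, and each has measure at most $Ch^d$ inside it. Taking $G_j$ uniform on $M_j$ gives $\TV(Q_0,Q_1)\le C\alpha h^d$. Apply Lemma \ref{lem:lecam} with $h^d=1/(2Cn\alpha)$.
\end{proof}

\begin{theorem}
In model (1), for each $\xi>1$ there is an estimator such that, for large $n$ and every $Q\in\cQ$,
\[
H(M,\hat M)\le C\Big(\frac{\log n}{n\alpha}\Big)^{2/d}
\]
with probability at least $1-n^{-\xi}$. For $\xi=2$ the same bound holds in expectation.
\end{theorem}

\begin{proof}
Intersections of a ball with a halfspace form a class of finite VC dimension. For such a class, the relative deviation inequality of Vapnik and Chervonenkis \citep[Theorem 7]{BBL} says that with probability at least $1-n^{-\xi}$, all its members satisfy
\[
|\hat Q_n(A)-Q(A)|\le\beta_n\max\{\hat Q_n(A),Q(A)\}^{1/2},\qquad\beta_n=C\sqrt{\log n/n}.
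\]
On this event, $|\hat Q_n(A)^{1/2}-Q(A)^{1/2}|\le\beta_n$.

Covering $\cK$ by small balls and using Lemma \ref{lem:on} shows that $\mu(M)\le C$. The same lemma then gives $Q(A(x,\nu,h))\ge m:=c_0\alpha h^d$ for all $x\in M$ and all $\nu$, with a constant $c_0>0$. Choose $h$ so that $\sqrt m=4\beta_n$, and set
\[
\hat M=\{x\in\cK:\ \hat Q_n(A(x,\nu,h))\ge m/4\text{ for every unit vector }\nu\}.
\]
On the event above, $M\subset\hat M$.

Now suppose that $\rho=\dist(x,M)\ge3h^2/\kappa$, and take $\nu$ from Lemma \ref{lem:off}. Then $A(x,\nu,h)$ misses $M$, since a common point would give $\rho-h^2/(2\kappa)\le2h^2/\kappa$. Its $Q$-measure is therefore at most $Ch^D<m/16$, and so $x\notin\hat M$. Hence $H(M,\hat M)\le3h^2/\kappa$. Off the event the loss is at most $\diam\cK$, provided an empty $\hat M$ is replaced by $\cK$.
\end{proof}

\section{Additive noise}\label{sec:additive}

From now on we work in model (2), beginning with the lower bound.

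\begin{theorem}\label{thm:lower}
Let $W\subset\cK$. Suppose that some $d$-plane $E$ through an interior point of $W$ satisfies $b\,\mu(E\cap\cK)<1$. Then for large $n$,
\[
\inf_{\hat M}\sup_{Q\in\cQ}\E_Q[L(M,\hat M)]\ge\inf_{\hat M}\sup_{Q\in\cQ}\E_Q[L_W(M,\hat M)]\ge\frac c{\log n}.
\]
\end{theorem}

The hypothesis says that $E$ can carry a probability density exceeding $b$ on $\cK$. GPVW need such a condition too, since their Gaussian design density must lie in $[b,B]$ over $\cK$.

\begin{proof}
Choose coordinates so that $E=\R^d\times\{0\}$ and $0$ is interior to $W$. Identify $E$ with $\R^d$ and put $F=E\cap\cK$. Pick $\beta\in(b,B)$ and $\tau>0$ such that, within $\R^d$, the set $F\oplus2\tau$ lies in a set of volume $1/\beta$. Let $V$ be uniform on that set, and let $R=V+sN$ with $N\sim N(0,I_d)$ independent of $V$. For a small fixed $s>0$, the density $\zeta$ of $R$ lies in $[(b+\beta)/2,\beta]$ on $F\oplus\tau$. Put
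\[
\sigma^2=\frac{s^2}{1+s^2},\qquad\omega^2=\frac{4\log n}{\sigma^2},\qquad\gamma=\frac1{\kappa\omega^2}.
\]
Define
\[
M_\pm=\{(u,\pm\gamma\cos(\omega u_1),0,\dots,0):u\in\R^d\},
\]
and let $G_\pm$ be the law of the point of $M_\pm$ above $R$.

\emph{Both pairs are admissible.} Since $\gamma\omega^2=1/\kappa$, Taylor's formula gives \eqref{eq:reach}. The density of $G_\pm$ is $\zeta(u)(1+\gamma^2\omega^2\sin^2(\omega u_1))^{-1/2}$, and $\gamma\omega\to0$. By compactness, $M_\pm\cap\cK$ lies above $F\oplus\tau$ for large $n$. So the density is in $[b,B]$ there.

\emph{The manifolds are separated.} The point $x=(0,\gamma,0,\dots,0)\in M_+$ is at distance at least $\gamma$ from $M_-$. Indeed, $M_-$ has negative height where $|u_1|\le1/\omega$, and $1/\omega\ge\gamma$. Also $B_D(x,\gamma)\subset W$ for large $n$. A set $S$ that misses $B_D(x,\gamma/2)$ has $L_W(M_+,S)\ge\gamma/2$. A set that meets it has $L_W(M_-,S)\ge\gamma/2$.

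\emph{The data distributions are close.} Split the noise as $(Z',Z'')\in\R^d\times\R^{D-d}$. Put $Y'=R+Z'$ and $\Theta=\omega R_1\bmod2\pi$. An observation is then
\begin{equation}\label{eq:obs}
\big(Y',\ (\pm\gamma\cos\Theta,0,\dots,0)+Z''\big).
\end{equation}
Given $(V,Y')$, the variable $\omega R_1$ is normal with some mean $m$ and variance $\omega^2\sigma^2=4\log n$. The conditional density of $\Theta$ therefore has the Fourier series
\[
\frac1{2\pi}\sum_{k\in\mathbb Z}n^{-2k^2}e^{ik(\theta-m)}.
\]
This is within $\sum_{k\ge1}n^{-2k^2}\le2n^{-2}$ of the uniform density in total variation. Replacing $\Theta$ by an independent uniform angle thus changes the law of \eqref{eq:obs} by at most $2n^{-2}$. After the replacement, the law does not depend on the sign. Hence $\TV(Q_+,Q_-)\le4n^{-2}$, and Lemma \ref{lem:lecam} bounds the risk below by $(\gamma/4)(1-4/n)$.
\end{proof}

We turn to the upper bound. Fix $0<r_0\le\kappa/8$, and let $M^\circ$ be the set of $x\in M$ such that $b\le g\le B$ on $M\cap B_D(x,r_0)$.

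\begin{theorem}\label{thm:upper}
For large $n$ and every $Q\in\cQ$, the estimator \eqref{eq:est} satisfies
\begin{equation}\label{eq:sandwich}
M^\circ\subset\hat M\subset M\oplus\frac C{\log n}
\end{equation}
with probability at least $1-n^{-1/5}$. Consequently, for every compact $W$ in the interior of $\cK$,
\[
\inf_{\hat M}\sup_{Q\in\cQ}\E_Q[L_W(M,\hat M)]\le\frac C{\log n}.
\]
\end{theorem}

To define the estimator, take a smooth even function $\chi\ge0$ supported in $B_D(0,1/2)$ with $\int\chi=2$, and put $\psi=(\chi^*)^2$. Then $\psi$ is a nonnegative Schwartz function, and $\psi^*$ is supported in the unit ball. Also $\psi\ge1$ on the unit ball, because $\cos(1/2)>1/2$. Let
\[
h=\sqrt{2/\log n},\qquad\eps=Kh^2,
\]
where the constant $K$ is chosen in Lemma \ref{lem:key}. For $x\in\R^D$ and $\norm v\le1/\eps$, define
\begin{equation}\label{eq:f}
f_{x,v}(y)=\Big[(1+v\cdot w)^2-\frac{4\norm w^4}{\kappa^2\eps^2}\Big]\psi\Big(\frac wh\Big),\qquad w=y-x.
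\end{equation}
Call a real Schwartz function $f$ \emph{band-limited} if $f^*$ vanishes for $\norm t>1/h$. Multiplication by a polynomial preserves this property, so $f_{x,v}$ is band-limited. For band-limited $f$, we estimate $G(f)$ by the real number
\[
\hat G(f)=\frac1{(2\pi)^D}\int f^*(-t)\,e^{\norm t^2/2}\,\hat Q_n^*(t)\,dt.
\]
The estimator of the manifold is
\begin{equation}\label{eq:est}
\hat M=\Big\{x\in\R^D:\ \min_{\norm v\le1/\eps}\hat G(f_{x,v})\ge h^{d+1}\Big\}.
\end{equation}

\begin{lemma}\label{lem:noise}
For large $n$, with probability at least $1-n^{-1/5}$, all band-limited $f$ satisfy
\[
|\hat G(f)-G(f)|\le h^{d+2}\norm f_{L^1}.
\]
\end{lemma}

\begin{proof}
Since $G^*(t)=e^{\norm t^2/2}Q^*(t)$, Fourier inversion shows that $G(f)$ is given by the formula for $\hat G(f)$ with $Q^*$ in place of $\hat Q_n^*$. As $|f^*|\le\norm f_{L^1}$ and $e^{1/(2h^2)}=n^{1/4}$,
\[
|\hat G(f)-G(f)|\le\Gamma\norm f_{L^1},\qquad\Gamma=n^{1/4}\int_{\norm t\le1/h}|\hat Q_n^*(t)-Q^*(t)|\,dt.
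\]
For each $t$ we have $\E|\hat Q_n^*(t)-Q^*(t)|^2\le1/n$. So $\E\Gamma\le Ch^{-D}n^{-1/4}$, and Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:key}
If $K$ is a large enough constant, the following hold for large $n$.
\begin{enumerate}
\item[(a)] If $\dist(x,M)\ge\eps$, then $G(f_{x,v})\le0$ for some $\norm v\le1/\eps$.
\item[(b)] If $x\in M^\circ$, then $G(f_{x,v})\ge ch^d$ for every $\norm v\le1/\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $v=\nu/\rho$, with $\nu$ and $\rho$ as in Lemma \ref{lem:off}. On $M$ we have $|1+v\cdot w|\le2\norm w^2/(\kappa\eps)$, so $f_{x,v}\le0$ there.

(b) Write $v=\norm v\nu$ with $\nu$ a unit vector, and let $K\ge1/\kappa$. On $A(x,\nu,h)$ we have $\psi(w/h)\ge1$ and $1+v\cdot w\ge1-h^2/(2\kappa\eps)\ge1/2$. By Lemma \ref{lem:on},
\[
\int(1+v\cdot w)^2\psi(w/h)\,dG\ge c_1h^d.
\]
Next, $G(B_D(x,r))\le Cr^d$ for \emph{all} $r>0$. This follows from Lemma \ref{lem:on} when $r\le r_0$, and from $G\le1$ otherwise. Since $\norm z^4\psi(z)\le C(1+\norm z)^{-d-1}$, Fubini's theorem gives
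\[
\int\norm{w/h}^4\psi(w/h)\,dG\le C\int_0^\infty\frac{G(B_D(x,sh))}{(1+s)^{d+2}}\,ds\le C_1h^d.
\]
Therefore $G(f_{x,v})\ge(c_1-4C_1/(\kappa K)^2)h^d$. Neither $c_1$ nor $C_1$ depends on $K$, so we can make this coefficient positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Substitute $w=hz$ in \eqref{eq:f}. Since $h\norm v\le1/(Kh)$, we get $\norm{f_{x,v}}_{L^1}\le Ch^{D-2}\le C$. On the event of Lemma \ref{lem:noise}, every $\hat G(f_{x,v})$ is therefore within $Ch^{d+2}$ of $G(f_{x,v})$. For large $n$,
\[
Ch^{d+2}<h^{d+1}<ch^d-Ch^{d+2},
\]
so Lemma \ref{lem:key} gives $M^\circ\subset\hat M\subset M\oplus\eps$. This is \eqref{eq:sandwich}.

Given $W$, choose $r_0$ so that $W\oplus r_0\subset\cK$. Then $M\cap W\subset M^\circ$, and the risk is at most $\eps+n^{-1/5}\diam\cK$.
\end{proof}

\begin{remark}
Take any compact $W$ in the interior of $\cK$ that satisfies the hypothesis of Theorem \ref{thm:lower}. The two theorems together show that the minimax risk for $L_W$ over $\cQ$ is of exact order $1/\log n$.
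\end{remark}

\section{Truncation at the boundary}\label{sec:boundary}

It remains to treat the loss $L$ up to the boundary of $\cK$. Fix $0<a\le1$ and consider the conditions
\begin{align}
G(B_D(x,r))&\ge ar^d&&\text{for }x\in M\cap\cK,\ 0<r\le a,\tag{A}\\
a\dist(y,M\cap\cK)&\le\dist(y,M)&&\text{for }y\in\cK.\tag{B}
\end{align}
GPVW use (A) at the start of the proof of their Lemma 11. They use (B) at the end of the proof of their Theorem 9, when passing from closeness to $M$ to closeness to $M\cap\cK$. Neither follows from model (2). Both hold for small $a$ when $M\subset\cK$.

\begin{proposition}\label{prop:false}
Let $\cK$ be the closed unit ball, $\kappa=1/2$, $B=1$ and $b$ sufficiently small. Then for every $n$,
\[
\inf_{\hat M}\sup_{Q\in\cQ}\E_Q[L(M,\hat M)]\ge1/2.
\]
\end{proposition}

\begin{proof}
Let $E=\R^d\times\{0\}$, let $e$ be the last coordinate vector, and put $M_0=E\cup(E+e)$. Let $G_0$ be the equal mixture of standard Gaussian laws on the two planes. For $0<\tau<1$, let $(M_\tau,G_\tau)$ be the translate of this pair by $\tau e$. All these pairs are admissible, and $\TV(Q_0,Q_\tau)\le\tau$. But $e\in M_0\cap\cK$, while $M_\tau\cap\cK\subset E+\tau e$. So $L(M_0,M_\tau)\ge1-\tau$. Apply Lemma \ref{lem:lecam} and let $\tau\to0$.
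\end{proof}

\begin{remark}
These pairs satisfy (A) for small $a$, so (B) cannot be dropped. Nor can (A). Add the segment $[0,3e]$ to $\cK$ and compare $E$ with $E\cup(E+2e)$. Both satisfy (B), and their distance in $L$ is $2$. The second plane meets $\cK$ in a single point, so it may carry arbitrarily little mass.
\end{remark}

\begin{theorem}\label{thm:boundary}
Let $\cQ_a\subset\cQ$ be the subclass satisfying (A) and (B). For every $0<\delta<1/2$ and large $n$,
\[
\inf_{\hat M}\sup_{Q\in\cQ_a}\E_Q[L(M,\hat M)]\le C\Big(\frac1{\log n}\Big)^{(1-\delta)/2}.
\]
On the subclass where (B) holds and $b\le g\le B$ on $M\cap(\cK\oplus r_0)$, the bound improves to $C/\log n$. This subclass contains every admissible pair with $M\subset\cK$.
\end{theorem}

\begin{proof}
Under (B), the inclusions $M\cap\cK\subset S\subset M\oplus r$ imply $L(M,S)\le r/a$. The bound $C/\log n$ thus follows from \eqref{eq:sandwich}.

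For the first bound we threshold the kernel alone, as GPVW do. Let $f_x(y)=\psi((y-x)/h)$ and $\tilde M=\{x:\hat G(f_x)\ge h^{d+1}\}$. If $x\in M\cap\cK$, then $G(f_x)\ge ah^d$ by (A). If $\dist(x,M)\ge h^{1-\delta}$, then
\[
G(f_x)\le\sup_{\norm z\ge h^{-\delta}}\psi(z)\le Ch^{d+2},
\]
because $\psi$ is a Schwartz function. Since $\norm{f_x}_{L^1}\le C$, Lemma \ref{lem:noise} gives $M\cap\cK\subset\tilde M\subset M\oplus h^{1-\delta}$ with probability at least $1-n^{-1/5}$. The risk is therefore at most $h^{1-\delta}/a+n^{-1/5}\diam\cK$.
\end{proof}

\section{Discussion}

All three models are handled by the contrast between Lemmas \ref{lem:on} and \ref{lem:off}. Looking at the data on scale $h$, this contrast locates the manifold to within a multiple of $h^2$. The noise determines how small $h$ can be. It is of order $(\log n/n)^{1/d}$ under clutter and $(\log n)^{-1/2}$ under Gaussian noise.

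Like the additive-noise estimator of GPVW, our estimators are sets rather than manifolds. They require knowledge of the constants of the class and, in the additive model, of the noise distribution. The proof of Theorem \ref{thm:lower} uses unbounded manifolds, so we do not claim that $1/\log n$ is optimal when $M$ is known to lie in $\cK$.

\end{document}
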